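\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gauge}{gauge}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\pair}{pair}
\DeclareMathOperator*{\colim}{colim}
\def\Map{\mathscr{M}\!\mathit{ap}}
\def\Orb{\mathrm{Orb}}\def\Gpd{\mathrm{Gpd}}\def\Stk{\mathrm{Stk}}\def\gpd{\mathrm{gpd}}
\def\cA{\mathbb A}\def\cB{\mathbb B}\def\cC{\mathbb C}\def\cD{\mathbb D}
\def\cG{\mathbb G}\def\cH{\mathbb H}\def\cK{\mathbb K}\def\cL{\mathbb L}
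\def\cO{\mathbb O}\def\cU{\mathbb U}\def\RR{\mathbb R}
\def\A{\mathscr A}\def\B{\mathscr B}\def\C{\mathscr C}\def\E{\mathscr E}
\def\M{\mathscr M}\def\W{\mathscr W}\def\X{\mathscr X}\def\Y{\mathscr Y}\def\Z{\mathscr Z}
\def\F{\mathcal F}\def\PSh{\mathcal P}\def\Spc{\mathcal S}
\def\caseone{\textcircled{\scriptsize 1}}\def\casetwo{\textcircled{\scriptsize 2}}

\begin{document}

\title{Homotopy Theory of Orbispaces without Cellularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

An orbispace is a space whose points have automorphism groups. It can be presented by a topological groupoid $\cG$, or described without a presentation by the stack $\M_\cG$ of principal $\cG$-bundles. To do homotopy theory, one chooses a class $\F$ of topological groups and probes orbispaces with the classifying stacks of its members.

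Gepner and Henriques \cite{GH} organized these probes into a topological category $\Orb$ and compared three kinds of object:
\[
\{\text{Stacks}\}\ \xleftarrow{\ \M\ }\ \{\text{Topological groupoids}\}\ \xrightarrow{\ R\ }\ \{\Orb\text{-spaces}\}.
\]
Their main results \cite[Theorems 1.5 and 1.6]{GH} say that, after fibrant replacement, both functors preserve the space of maps out of a \emph{cellular} groupoid, and that $R$ has a left adjoint $L$ whose derived unit and counit are weak equivalences. Three restrictions remain in that work.

\medskip\noindent$\bullet$ \emph{Groupoids:} They are given neither a model structure nor a cofibrant replacement, so the adjunction $L\dashv R$ is not exhibited as a Quillen equivalence.

\medskip\noindent$\bullet$ \emph{Stacks:} Weak equivalences are defined only between cellular stacks, and stacks without an atlas are not treated.

\medskip\noindent$\bullet$ \emph{Groups:} The class $\F$ must be essentially small, and all finite powers of its members must be paracompact.

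\medskip\noindent In this paper we lift these restrictions and determine the exact range in which the resulting statements hold.

\subsection{Elmendorf's theorem and its analogues}

The prototype for all such comparisons is Elmendorf's theorem \cite{Elm}. In its modern form it is a Quillen equivalence between \emph{all} $G$-spaces and presheaves on the orbit category of $G$. Cellular objects do not appear in its statement.

Analogues of this form are known for other models of orbispaces. For compact Lie isotropy, Schwede \cite{Sch20} and K\"orschgen \cite{Kor} connected $\Orb$-spaces to orthogonal spaces by Quillen equivalences. For finite isotropy, Schwede \cite{Sch19} constructed a Quillen equivalent model structure on small categories. Clough, Cnossen and Linskens \cite{CCL} showed that $\Orb$-spaces with compact Lie isotropy are the homotopy invariant sheaves on the site of separated differentiable stacks. See Table 1.

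\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
&objects&isotropy&comparison\\ \hline\hline
\cite{GH}&groupoids, cellular stacks&a set, paracompact&derived functors\\ \hline
\cite{Sch20,Kor}&orthogonal spaces&compact Lie&Quillen equivalence\\ \hline
\cite{Sch19}&small categories&finite&Quillen equivalence\\ \hline
\cite{CCL}&sheaves on separated stacks&compact Lie&localization\\ \hline
here&all topological groupoids&any set&Quillen equivalence\\ \hline
here&all stacks and higher stacks&any set&localization\\ \hline
\end{tabular}\\[4pt]
Table 1.
\end{center}

Gepner and Meier \cite{GM} defined an $\infty$-category $\Stk_\infty$ of topological stacks up to homotopy, and a functor from it to $\Orb$-spaces; see also \cite{KP}. To compute mapping spaces in $\Stk_\infty$ is to prove an \emph{Oka principle} for mapping stacks. When the source is a manifold and the target is any sheaf on manifolds, such a principle is due to Berwick-Evans, Boavida de Brito and Pavlov \cite{BBP}, with other treatments in \cite{Pav,Clo}. Sati and Schreiber \cite{SS} obtained a version for the classifying stacks of certain finite groups, with truncated coefficients. We prove one for sources with arbitrary isotropy groups and for arbitrary targets.

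\subsection{Statement of results}

Let $\F$ be any class of topological groups closed under isomorphism. Write $\cB G$ for the one-object groupoid of $G$, and $\cG^G$ for the topological groupoid of functors $\cB G\to\cG$. A functor is a \emph{weak equivalence} if it induces a weak equivalence on the fat realization $\|\cG^G\|$ for every $G\in\F$. This agrees with the notion in \cite[\S4.3]{GH}, as we check in Section \ref{s:orb}.

A groupoid is \emph{cellular} if it is built from cells $D^n\times\cO$, where $\cO$ is the gauge groupoid of a numerable principal $G$-bundle with $G\in\F$. In \cite{GH} paracompactness is required instead of numerability, so the cellular groupoids of that paper are cellular in our sense. We write $\PSh(\Orb)$ for the $\infty$-category of \emph{small} presheaves of spaces on $\Orb$, meaning small colimits of representables. If $\F$ is essentially small, this is the usual homotopy theory of $\Orb$-spaces.

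\begin{definition}
The class $\F$ is \emph{admissible} if, for each topological group $K$, there is a set of homomorphisms $G_i\to K$ with $G_i\in\F$ such that every homomorphism $G\to K$ with $G\in\F$ factors through one of them.
\end{definition}

Every essentially small class is admissible. So is every class closed under quotients by closed normal subgroups, because $G/\ker(G\to K)$ has bounded cardinality. Examples are the discrete groups, the compact groups, and the class of all topological groups.

\begin{theorem}\label{T1}
The category of topological groupoids has a model structure whose cofibrant objects are the retracts of cellular groupoids if and only if $\F$ is admissible. In that case there is such a structure with the following properties.
\begin{enumerate}
\item[(a)] Its weak equivalences are those defined above, and the functor $\fib$ of \cite{GH} is a fibrant replacement.
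\item[(b)] It is proper and topological. It is cartesian if $\F$ is closed under finite products, including the empty product.
\item[(c)] Its underlying $\infty$-category is $\PSh(\Orb)$. If $\F$ is essentially small, then $L\dashv R$ is a Quillen equivalence.
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{GH}, the first sentence of (c) follows formally from \cite[Theorem 1.6]{GH}. The model structure is new, as far as we know, even when $\F$ is the class of compact Lie groups.

By a \emph{stack} we mean any sheaf of $\infty$-groupoids on topological spaces. No atlas is assumed. A stack $\Y$ determines a presheaf $\Phi\Y$ on $\Orb$, whose value at $G$ is the homotopy type of the mapping stack $\Map(\M_{\cB G},\Y)$. A map of stacks is a \emph{weak equivalence} if $\Phi$ inverts it. A stack has \emph{cellular type} if it is homotopy equivalent to $\M_\cH$ for a cellular groupoid $\cH$.

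\begin{theorem}\label{T2}
Let $\F$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\X$ has cellular type and $\Y$ is any stack, then
\begin{equation}\label{oka}
\Stk_\infty(\X,\Y)\longrightarrow\Nat(\Phi\X,\Phi\Y)
\end{equation}
is an equivalence. The functor $\Phi$ identifies the stacks of cellular type with $\PSh(\Orb)$.
\item[(b)] Every stack $\Y$ for which $\Phi\Y$ is small receives a weak equivalence from a cellular stack.
\item[(c)] Let $\C$ be a full subcategory of stacks which contains the cellular stacks, is closed under products with simplices, and on which $\Phi$ takes small values. Then $\Phi$ exhibits $\PSh(\Orb)$ as the localization of $\C$ at the weak equivalences.
\end{enumerate}
\end{theorem}

If $\F$ is essentially small, then $\C$ may consist of all stacks, or of all stacks of groupoids. If $\F$ is admissible, it may consist of all the stacks $\M_\cG$.

The next result identifies exactly where the two comparisons of mapping spaces hold. Call a groupoid \emph{local} if it satisfies Definition \ref{d:local}. The local groupoids are the fibrant objects in Theorem \ref{T1}.

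\begin{theorem}\label{T3}
Let $\F$ be arbitrary.
\begin{enumerate}
\item[(a)] A groupoid $\cG$ is local if and only if $\map(\cH,\cG)\to\Stk_\infty(\M_\cH,\M_\cG)$ is an equivalence for every cellular $\cH$.
\item[(b)] A stack $\X$ with $\Phi\X$ small has cellular type if and only if \eqref{oka} is an equivalence for every $\Y$.
\item[(c)] The stack of a proper Lie groupoid with isotropy groups in $\F$ has cellular type.
\end{enumerate}
\end{theorem}

In \cite{GH} a groupoid is called fibrant if $\cG_1\to\cG_0$ is a universal principal $\cG$-bundle. We call such groupoids \emph{universal}. The ideal form of Theorem \ref{T1} would have them as its fibrant objects. It is asserted without proof in \cite[\S4.3]{GH} that no such model structure exists. We prove this, and find that the obstruction does not involve the weak equivalences.

\begin{theorem}\label{T4}
Let $\F$ be nonempty. No model structure on topological groupoids has the retracts of cellular groupoids as its cofibrant objects and the universal groupoids as its fibrant objects. This holds for our definition of cellular and for that of \cite{GH}.
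\end{theorem}

\subsection{A convention concerning representable maps}

Following \cite{GH}, we work in two settings at once. In case \caseone\ all maps are allowed. In case \casetwo\ stacks take values in groupoids, and we allow only \emph{faithful} maps, namely those inducing closed inclusions on the automorphism groups (or sheaves) of points. All mapping spaces, mapping groupoids and mapping stacks are then replaced by their subobjects of faithful maps. The proofs are the same in both cases, because faithfulness is tested one point at a time.

Theorems \ref{T2} and \ref{T3} hold in both cases. Theorems \ref{T1} and \ref{T4} concern case \caseone, since in case \casetwo\ there is no terminal groupoid. On the other hand, case \casetwo\ needs no smallness hypothesis at all: for \emph{every} class $\F$, both groupoids and stacks localize to $\PSh(\Orb)$ (Lemma \ref{small} and Proposition \ref{locgpd}).

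\section{Topological Groupoids}

\subsection{Conventions}

Spaces are compactly generated and weak Hausdorff. Spaces, groups and the values of stacks belong to a fixed universe, and the categories they form belong to a larger one. We write $\Spc$ for the $\infty$-category of spaces, and use \cite{Lur} for $\infty$-categories.

In case \caseone\ the category $\Gpd$ of topological groupoids is complete and cartesian closed. It is cocomplete by the adjoint functor theorem, since a cocone factors through the subgroupoid generated by its image. We regard a space as a groupoid with only identity arrows. We write $\map(\cH,\cG)$ for the space of functors, and $\Gpd_\infty$ for the $\infty$-category of the resulting topological category. Its equivalences are the homotopy equivalences.

The fat realization $\|\cG\|$ is the colimit in $\Spc$ of the nerve $\cG_\bullet$. The groupoid $\pair(T)$ has object space $T$ and exactly one arrow between any two objects. With $\Delta^n_\gpd=\pair\{0,\dots,n\}$ we have
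\begin{equation}\label{nerve}
(\cG^G)_n=\map(\cB G\times\Delta^n_\gpd,\cG).
\end{equation}

\subsection{Cellular topological groupoids}

The gauge groupoid of a principal $G$-bundle $P\to T$ is $\gauge(P)=\pair(P)/G$. We write $[p',p]$ for its arrow from $[p]$ to $[p']$. Let $EG=\|\pair(G)\|$. Recall that a $G$-space is a numerable principal bundle if and only if it has an equivariant map to $EG$.

\begin{definition}
An \emph{orbit groupoid} with group $G\in\F$ is a groupoid $\gauge(P)$, where $P$ is a nonempty numerable principal $G$-bundle.
\end{definition}

Examples are $\cB G\times\Delta^n_\gpd$ and $\cU G:=\gauge(EG)$. Orbit groupoids are \emph{transitive}: they are nonempty, and any two objects are isomorphic.

For any groupoid $\cC$, to \emph{attach a cell} $D^n\times\cC$ is to form a pushout along $S^{n-1}\times\cC\to D^n\times\cC$. A \emph{relative complex} is a transfinite composite of such attachments. By Lemma \ref{pointset} these colimits are computed separately on objects and on arrows. A groupoid is \emph{cellular} if it is built from $\emptyset$ using only cells for which $\cC$ is an orbit groupoid.

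\begin{lemma}\label{colimits}
\begin{enumerate}
\item[(a)] $\Gpd_\infty$ has small colimits. Coproducts are disjoint unions, and pushouts are double mapping cylinders.
\item[(b)] The functor $\map(-,\cG)$ takes relative complexes to Serre fibrations. A groupoid built from $\emptyset$ with cells $D^n\times\cC_\alpha$ lies in the closure of the $\cC_\alpha$ under small colimits in $\Gpd_\infty$.
\item[(c)] The groupoids homotopy equivalent to cellular ones are closed under small colimits in $\Gpd_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\map(-,\cG)$ takes disjoint unions to products and double mapping cylinders to homotopy pullbacks. Coproducts and pushouts generate all small colimits \cite[\S4.4.2]{Lur}, which gives (a). The same functor takes a cell attachment to a base change of the fibration $\map(\cC,\cG)^{D^n}\to\map(\cC,\cG)^{S^{n-1}}$, and a transfinite composite of attachments to the limit of a tower of fibrations. These limits are homotopy limits, which gives (b). For (c), the double mapping cylinder of a span $\cA\leftarrow\cC\to\cA'$ of cellular groupoids is obtained from $\cA\sqcup\cA'$ by attaching a cell $D^n\times[0,1]\times\cO$ for each cell $D^n\times\cO$ of $\cC$.
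\end{proof}

The following is a homotopical form of the lemmas on orbit groupoids in \cite[\S2.2]{GH}.

\begin{lemma}\label{tiny}
If $\cO$ is transitive, then $\map(\cO,-):\Gpd_\infty\to\Spc$ preserves small colimits. Hence so does $\cG\mapsto\|\cG^G\|$.
\end{lemma}

\begin{proof}
A functor from $\cO$ to a disjoint union lands in one summand. Let $\cD$ be the double mapping cylinder of $\cA\leftarrow\cC\to\cA'$, with its height functor $\cD\to[0,1]$. A functor $\cO\to\cD$ has constant height, and this height depends continuously on the functor. So $\map(\cO,\cD)$ is the union of the open subspaces $\map(\cO,\cD_{<1})$ and $\map(\cO,\cD_{>0})$, which meet in $\map(\cO,(0,1)\times\cC)$. A union of two open sets is their homotopy pushout. Since $\cD_{<1}$ and $\cD_{>0}$ deformation retract onto $\cA$ and $\cA'$, pushouts are preserved. The last claim follows from \eqref{nerve}.
\end{proof}

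Orbit groupoids form a proper class even when $\F$ is essentially small. The next lemma allows us to use them in a small object argument.

\begin{lemma}\label{solution}
In case \caseone, let $\F$ be admissible. For each groupoid $\cK$ there is a set of functors $\cO_i\to\cK$, with $\cO_i$ orbit groupoids, such that every functor from an orbit groupoid to $\cK$ factors through one of them.
\end{lemma}

\begin{proof}
For $z\in\cK_0$, let $S_z$ be the space of arrows with target $z$. Choose homomorphisms $\phi_i:G_i\to\aut(z)$ as in the definition of admissibility, and let $G_i$ act on $S_z$ through $\phi_i$. Then $EG_i\times S_z$ is a numerable principal $G_i$-bundle, and we have a functor
\[
\gauge(EG_i\times S_z)\to\cK,\qquad[(e',s'),(e,s)]\mapsto s'^{-1}s.
\]
As $z$ and $i$ vary, these functors form the required set.

Indeed, given $f:\gauge(P)\to\cK$, pick $p\in P$ and put $z=f[p]$, $\phi(g)=f[p,gp]$ and $u(p')=f[p,p']$. Then $\phi:G\to\aut(z)$ is a homomorphism, $u:P\to S_z$ is $\phi$-equivariant, and $f[p',p'']=u(p')^{-1}u(p'')$. Write $\phi=\phi_i\psi$ and choose a $G$-map $c:P\to EG$. The $\psi$-equivariant map $(E\psi\circ c,u):P\to EG_i\times S_z$ induces a factorization of $f$.
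\end{proof}

\subsection{Fibrant replacement}

We recall a construction from \cite[\S\S2.4--2.5]{GH}. Let $E\cG$ be the space of ordered formal sums $r_0g_0+\dots+r_ng_n$, where the $g_i$ are arrows with a common target, $(r_i)\in\Delta^n$, and terms with coefficient zero are deleted. It is topologized as a fat realization. Postcomposition makes it a principal $\cG$-bundle over $\|\cG\|$. The groupoid $\fib\cG$ has object space $\|\cG\|$ and arrow space $(E\cG\times_{\cG_0}E\cG)/\cG$. In particular $\fib\cB G=\cU G$. We use four properties, none of which involves paracompactness.

\begin{enumerate}
\item[(F1)] The functor $\fib$ is continuous, since $\fib(T\times\cG)=T\times\fib\cG$ for a space $T$.
\item[(F2)] Sums with one term define a natural functor $\eta:\cG\to\fib\cG$. It induces an equivalence of stacks \cite[\S3.2]{GH}.
\item[(F3)] Concatenation of sums defines a functor $\mu:\fib\fib\cG\to\fib\cG$ with $\mu\circ\eta_{\fib\cG}=1$ \cite[\S2.5]{GH}.
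\item[(F4)] Naturally isomorphic functors $f,g:\cH\to\fib\cG$ are homotopic.
\end{enumerate}
To see (F4), let $\theta:f\cong g$ and let $\alpha:a\to b$ be an arrow. Choose representatives $f(\alpha)=[e_b,e_a]$, $\theta_a=[e'_a,e_a]$ and $\theta_b=[e'_b,e_b]$; locally this can be done continuously. The homotopy sends $\alpha$ to $[(1-u)e_b+ue'_b,\,(1-u)e_a+ue'_a]$, which is independent of the choice.

\begin{definition}\label{d:local}
A groupoid $\cG$ is \emph{local} if, for every orbit groupoid $\cO$ and every object $o\in\cO_0$, the restriction $\map(\cO,\cG)\to\map(\cB\aut(o),\cG)$ is a weak equivalence.
\end{definition}

Taking $\cO=\cB G\times\Delta^n_\gpd$ shows that, for $\cG$ local and $G\in\F$, all structure maps of the simplicial space $(\cG^G)_\bullet$ are weak equivalences. Hence
\begin{equation}\label{const}
\map(\cB G,\cG)\simeq\|\cG^G\|\qquad\text{for $\cG$ local.}
\end{equation}

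\begin{proposition}\label{fiblocal}
For every groupoid $\cG$, the groupoid $\fib\cG$ is local.
\end{proposition}

\begin{proof}
Let $j:\cB G\to\cO=\gauge(P)$ be the inclusion of an object. A $G$-map $P\to EG$ gives a functor $c:\cO\to\fib\cB G$. The functors $cj$ and $\eta_{\cB G}$ are both induced by $G$-maps $G\to EG$, so they are naturally isomorphic. Therefore $\fib(j)\,c\,j\cong\fib(j)\,\eta_{\cB G}=\eta_\cO\,j$. A natural isomorphism between restrictions along $j$ extends uniquely to $\cO$, by conjugating with locally chosen arrows out of the base object. So $\fib(j)\,c\cong\eta_\cO$. By (F4) there are homotopies
\[
cj\simeq\eta_{\cB G},\qquad\fib(j)\,c\simeq\eta_\cO.
\]
Define $r:\map(\cB G,\fib\cG)\to\map(\cO,\fib\cG)$ by $r(\phi)=\mu\fib(\phi)\,c$. It is continuous by (F1). The two homotopies give
\[
r(\phi)\,j\simeq\mu\fib(\phi)\,\eta_{\cB G}=\phi,\qquad r(fj)\simeq\mu\fib(f)\,\eta_\cO=f,
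\]
continuously in $\phi$ and $f$, where the equalities follow from (F3). So $r$ is a homotopy inverse of $j^*$.
\end{proof}

Retracts of local groupoids are local. By \cite[\S2.5]{GH}, these include all paracompact universal groupoids.

\section{Topological Stacks}

\subsection{The homotopy type of a stack}

Stacks are sheaves for the open cover topology. The stack $\M_\cH$ is the sheafification of $T\mapsto\Hom(T,\cH)$, the groupoid of functors $T\to\cH$. The mapping stack is $\Map(\X,\Y)(T)=\Hom(T\times\X,\Y)$. We abbreviate $\Y^\cH=\Map(\M_\cH,\Y)$. In case \caseone\ its value at $T$ is $\lim_\Delta\Y(T\times\cH_\bullet)$.

For a presheaf $\Z$ on spaces, put
\[
\Pi\Z=\colim_{[n]\in\Delta^{\mathrm{op}}}\Z(\Delta^n)\in\Spc .
\]
The functor $\Pi$ preserves colimits of presheaves and finite products, and it sends a space to its weak homotopy type. In particular it inverts homotopy equivalences. The following criterion is a standard consequence of descent.

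\begin{lemma}\label{sharp}
Let $p:\E\to\B$ be a map of presheaves, and write $\E_b$ for its base change along a simplex $b:\Delta^n\to\B$.
\begin{enumerate}
\item[(a)] If every $\Pi\E_b$ is contractible, then $\Pi p$ is an equivalence.
\item[(b)] If $\Pi\E_v\to\Pi\E_b$ is an equivalence for every $b$ and every point $v\in\Delta^n$, then $\Pi$ preserves all pullbacks along $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict to the small category of simplices and continuous maps; this does not change $\Pi$. There $\B$ is the colimit of its simplices, and $\E=\colim_b\E_b$ because colimits are universal. So $\Pi\B=\colim_b*$ and $\Pi\E=\colim_b\Pi\E_b$, which proves (a). In (b), the functor $b\mapsto\Pi\E_b$ inverts every morphism, by two out of three. It is therefore a local system on $\Pi\B$, and $\Pi\E_b$ is the fiber of $\Pi p$ at $b$. The same applies to any base change of $p$, with the same fibers.
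\end{proof}

Part (a) of the next lemma is well known; compare \cite[\S3.4]{GH} and \cite{Noo,GM}.

\begin{lemma}\label{type}
There are natural equivalences {\rm(a)} $\Pi\M_\cG\simeq\|\cG\|$ and {\rm(b)} $(\M_\cG)^{\cB G}\simeq\M_{\cG^G}$.
\end{lemma}

\begin{proof}
(a) The presheaf $\Hom(-,\cG)$ is the colimit of the nerve of $\cG$, so $\Pi$ takes it to $\|\cG\|$. Its map to $\M_\cG$ is a locally surjective monomorphism. By Lemma \ref{sharp}(a), it suffices to show that $\Pi S\simeq*$ for every covering sieve $S$ on a simplex. For a sieve $S'$ generated by an open cover, this is the theorem on small singular simplices. A general $S$ contains such an $S'$. The base change of $S'\subset S$ to any simplex of $S$ is again generated by an open cover, so $\Pi S'\simeq\Pi S$ by Lemma \ref{sharp}(a).

(b) A map $T\times\M_{\cB G}\to\M_\cG$ is a principal $\cG$-bundle on $T$ with a continuous action of $G$ by bundle automorphisms. Those whose underlying bundle is trivial form the groupoid $\Hom(T\times\cB G,\cG)=\Hom(T,\cG^G)$. Every bundle is locally trivial, so sheafification gives the claim.
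\end{proof}

Let $\Stk_\infty$ be the localization of stacks at the projections $\Delta^n\times\X\to\X$. Its mapping spaces are those used in \cite{GM}:
\[
\Stk_\infty(\X,\Y)\simeq\Pi\Map(\X,\Y).
\]
Indeed, by the Morel--Voevodsky formula (see \cite[\S2.2]{CCL}), the homotopy invariant reflection of a presheaf $F$ is $\X\mapsto\colim_nF(\Delta^n\times\X)$. The representable presheaves on the localization are the reflections of the representable presheaves. The same argument applies to any full subcategory $\C$ closed under products with simplices, so its localization $\C_\infty$ is a full subcategory of $\Stk_\infty$. It also shows that $\Gpd_\infty$ is the localization of $\Gpd$ at the projections. Thus $\M$ induces a functor $\Gpd_\infty\to\Stk_\infty$.

\begin{proposition}\label{orbitmaps}
Let $\cO$ be an orbit groupoid with group $G$. If $\cG$ is local, then $\map(\cO,\cG)\to\Stk_\infty(\M_\cO,\M_\cG)$ is an equivalence. For arbitrary $\cG$ there are equivalences, natural in $\cG$,
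\[
\map(\cO,\fib\cG)\simeq\Stk_\infty(\M_\cO,\M_\cG)\simeq\|\cG^G\|.
\]
\end{proposition}

\begin{proof}
The inclusion $\cB G\to\cO$ of an object induces an equivalence of stacks, so Lemma \ref{type} gives the last equivalence. If $\cG$ is local we may replace $\cO$ by $\cB G$, and the first claim is \eqref{const}. Now apply it to $\fib\cG$, using Proposition \ref{fiblocal} and (F2).
\end{proof}

\subsection{Paths in a stack}

Maps into a stack can be glued along open covers, but in general not along closed ones. We therefore use paths that are constant near their ends. The strategy of showing that a restriction map satisfies a criterion like Lemma \ref{sharp}(b) follows \cite{BBP,Clo}. In this subsection no faithfulness is imposed on maps.

Let $I$ be the sheaf of sets obtained from $\RR$ by collapsing each of the rays $(-\infty,0)$ and $(1,\infty)$ to a point. The path stack of $\Z$ is
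\[
P\Z=\Map(I,\Z)=\Z\times_{\Z^{(-\infty,0)}}\Z^{\RR}\times_{\Z^{(1,\infty)}}\Z .
\]
The two ends give a map $e:P\Z\to\Z\times\Z$.

\begin{proposition}\label{paths}
For any maps of stacks $\A\to\Z\leftarrow\A'$, there is a natural equivalence
\[
\Pi(\A\times_\Z P\Z\times_\Z\A')\simeq\Pi\A\times_{\Pi\Z}\Pi\A'.
\]
\end{proposition}

\begin{proof}
A map $\rho:\RR\to\RR$ that preserves both rays induces a self-map of $I$. The linear homotopy joins this self-map to the identity, relative to the ends. If $\rho$ is constant on each ray, the self-map factors through $\RR$. So $I$ is contractible, and the constant paths give an equivalence $\Pi\Z\to\Pi P\Z$ which identifies $\Pi e$ with the diagonal. It remains to verify the hypothesis of Lemma \ref{sharp}(b) for $e$.

Fix $b=(b_-,b_+):\Delta^n\to\Z\times\Z$ and $v\in\Delta^n$. For $\sigma:T\to\Delta^n$, let $W_\sigma$ be the sheaf obtained by gluing the two ends of $T\times I$, along $\sigma$, to two copies $\Delta_-$ and $\Delta_+$ of $\Delta^n$. It is a pushout of sheaves of sets along a monomorphism, so it is a sheaf of sets and is also the $\infty$-categorical pushout. A $T$-point of $\E_b$ consists of a map $\sigma$ and an extension of $b_-\sqcup b_+$ to $W_\sigma$.

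Put $\sigma_u=(1-u)\sigma+uv$, and let $\bar\sigma:[0,1]\times T\to\Delta^n$ be this homotopy. Choose a continuous $\varphi:\RR\to[0,1]$ equal to $1$ on both rays and to $0$ on $[\frac15,\frac45]$. Define $k:[0,1]\times T\times\RR\to W_\sigma$ on three open sets by
\[
k(u,x,t)=\begin{cases}
\sigma_{u\varphi(t)}(x)\in\Delta_-& t<\frac25,\\
(x,\,5t-2)\in T\times I&\frac15<t<\frac45,\\
\sigma_{u\varphi(t)}(x)\in\Delta_+& t>\frac35.
\end{cases}
\]
The formulas agree on the overlaps, and on the two rays they equal $\sigma_u(x)$. So $k$ induces a map $W_{\bar\sigma}\to W_\sigma$ under $\Delta_-\sqcup\Delta_+$, strictly natural in $(T,\sigma)$. Precomposition with it is a homotopy $H:[0,1]\times\E_b\to\E_b$ covering the contraction of $\Delta^n$ to $v$.

The homotopy $H$ preserves $\E_v$, and $H_1$ lands in $\E_v$. The map $H_0$ reparametrizes paths by $t\mapsto5t-2$, so it is homotopic to the identity over $\Delta^n$. Hence $\E_v\to\E_b$ is a homotopy equivalence.
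\end{proof}

\begin{corollary}\label{products}
The functor $\Pi$ preserves small products of stacks.
\end{corollary}

\begin{proof}
The set $\pi_0\Pi\Z$ consists of the points of $\Z$ modulo the equivalence relation generated by paths $[0,1]\to\Z$. Two paths can be made constant near their ends and then glued. So equivalent points are joined by a single path, and $\pi_0\Pi$ preserves products. For a point $z$ of $\Z$, let $\Omega\Z$ be the fiber of $e$ over $(z,z)$. The operation $\Omega$ preserves products, and $\pi_n(\Pi\Z,z)=\pi_0\Pi\Omega^n\Z$ by Proposition \ref{paths}.
\end{proof}

\subsection{Gluing groupoids and gluing stacks}

The functor $\M$ does not preserve the pushouts by which cells are attached. The main point of this section is that it does so up to homotopy.

\begin{theorem}\label{glue}
The functor $\M:\Gpd_\infty\to\Stk_\infty$ preserves small colimits.
\end{theorem}

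\begin{proof}
Fix a stack $\Y$. We show that $\cH\mapsto\Pi(\Y^\cH)$ takes coproducts to products and pushouts to pullbacks. The first claim follows from descent and Corollary \ref{products}.

Let $\cD$ be the double mapping cylinder of $\cA\leftarrow\cC\to\cA'$, with the cylinder parametrized by $[-\infty,\infty]$. Let $\cD_-$ and $\cD_+$ be the open parts of height $<0$ and $>1$. They retract onto $\cA$ and $\cA'$. Consider the diagram of groupoids
\[
\cA\leftarrow\cD_-\to\cD\leftarrow\cD_+\to\cA'
\]
and its subdiagram $\cA=\cA\to\cD\leftarrow\cA'=\cA'$. Choose a homotopy from the identity of $[-\infty,\infty]$ to a map collapsing $[-\infty,0]$ and $[1,\infty]$ to the endpoints, through maps that fix the endpoints and preserve $[-\infty,0)$ and $(1,\infty]$. It acts on both diagrams, and shows that the inclusion of the subdiagram is a homotopy equivalence of diagrams. Applying $\Y^{(-)}$ and taking limits, we find that the projection
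\[
\W:=\Y^\cA\times_{\Y^{\cD_-}}\Y^\cD\times_{\Y^{\cD_+}}\Y^{\cA'}\longrightarrow\Y^\cD
\]
is a homotopy equivalence.

On the other hand, descent for the open cover of $\cD$ by $\cD_-$, $\RR\times\cC$ and $\cD_+$ gives
\[
\W\simeq\Y^\cA\times_{\Y^{(-\infty,0)\times\cC}}\Y^{\RR\times\cC}\times_{\Y^{(1,\infty)\times\cC}}\Y^{\cA'}
\simeq\Y^\cA\times_{\Y^\cC}P(\Y^\cC)\times_{\Y^\cC}\Y^{\cA'}.
\]
By Proposition \ref{paths}, $\Pi\Y^\cD\simeq\Pi\Y^\cA\times_{\Pi\Y^\cC}\Pi\Y^{\cA'}$. This equivalence records the restrictions to $\cA$ and $\cA'$ and the path between them supplied by the cylinder, so it is the canonical comparison map.
\end{proof}

\section{$\Orb$-spaces}

\subsection{The category $\Orb$}\label{s:orb}

Let $\Orb$ be the full topological subcategory of $\Gpd$ on the groupoids $\cU G$ with $G\in\F$. When $\F$ is essentially small we use one group from each isomorphism class. The other models of $\Orb$ allowed in \cite{GH} give Quillen equivalent categories of $\Orb$-spaces \cite[\S A.3]{GH}.

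The groupoids $\cU G$ are local, so $\M$ embeds $\Orb$ fully faithfully in $\Stk_\infty$ by Proposition \ref{orbitmaps}. Put
\[
R\cG(G)=\map(\cU G,\cG),\qquad\Phi\Y(G)=\Stk_\infty(\M_{\cU G},\Y),\qquad\Phi\cG=\Phi\M_\cG.
\]
The same proposition gives $\Phi\cG\simeq R\fib\cG$ and $\Phi\cG(G)\simeq\|\cG^G\|$. Hence our weak equivalences of groupoids are the maps inverted by $R\fib$, as in \cite[\S4.3]{GH}. Moreover $R\cG\to\Phi\cG$ is an equivalence when $\cG$ is local.

The $\infty$-category $\PSh(\Orb)$ is the free cocompletion of $\Orb$ under small colimits \cite[\S5.3.6]{Lur}. Let $\Psi:\PSh(\Orb)\to\Gpd_\infty$ be the colimit-preserving extension of the inclusion of $\Orb$.

\begin{proposition}\label{adjoint}
Let $X\in\PSh(\Orb)$.
\begin{enumerate}
\item[(a)] $\Stk_\infty(\M_{\Psi X},\Y)\simeq\Nat(X,\Phi\Y)$ naturally in $X$ and in the stack $\Y$.
\item[(b)] The unit $X\to\Phi\Psi X$ is an equivalence.
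\item[(c)] The functor $\M\Psi$ is fully faithful, and its essential image consists of the stacks of cellular type.
\end{enumerate}
\end{proposition}

\begin{proof}
Both sides of (a) take colimits in $X$ to limits, by Theorem \ref{glue}, and they agree on representables. Both sides of (b) preserve colimits, by Lemma \ref{tiny}. They agree on representables because $\cU G$ is local.

Parts (a) and (b) imply that $\M\Psi$ is fully faithful. Since it preserves small colimits, its essential image is closed under them. That image contains $\M_\cO\simeq\M_{\cU G}$ for every orbit groupoid $\cO$ with group $G$. By Lemma \ref{colimits}(b) and Theorem \ref{glue}, it contains every cellular stack. Conversely, $\Psi X$ is homotopy equivalent to a cellular groupoid by Lemma \ref{colimits}(c).
\end{proof}

\subsection{The model structure}

In this subsection we are in case \caseone\ and $\F$ is admissible. A functor $f$ is a \emph{strict equivalence}, respectively a \emph{strict fibration}, if $\map(\cO,f)$ is a weak equivalence, respectively a Serre fibration, for every orbit groupoid $\cO$. The \emph{cofibrations} are the maps with the left lifting property against the maps that are both. We first build a model structure from these classes. The method is that of Dwyer and Kan \cite{DK}, in the form for proper classes of orbits due to Dror Farjoun and Chorny \cite{Far,Cho}.

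\begin{proposition}\label{strict}
These classes form a proper model structure on $\Gpd$. Its cofibrant objects are the retracts of cellular groupoids.
\end{proposition}

\begin{proof}
Let $K\to K'$ run over one of the families $S^{n-1}\to D^n$ or $D^n\to D^n\times[0,1]$. Lifting problems for $K\times\cO\to K'\times\cO$ against $f:\cG\to\cH$ correspond to functors
\[
\cO\longrightarrow\cG^K\times_{\cH^K}\cH^{K'},
\]
where the exponents denote mapping groupoids. Choose a set of such functors as in Lemma \ref{solution}, and attach a copy of $K'\times\cO_i$ to $\cG$ for each member. This gives a factorization $\cG\to\cG^{(1)}\to\cH$ in which every one of the lifting problems has acquired a solution. Repeat this countably many times. By Lemma \ref{pointset}(c), a functor from $K\times\cO$ to the colimit $\cG^{(\infty)}$ factors through a finite stage. So $\cG^{(\infty)}\to\cH$ has the right lifting property against all the maps $K\times\cO\to K'\times\cO$.

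For the first family, we have factored $f$ as a relative complex of orbit cells followed by a strict fibration which is a strict equivalence. For the second family, $\cG^{(\infty)}\to\cH$ is a strict fibration, and $\cG\to\cG^{(\infty)}$ is a cofibration with the left lifting property against all strict fibrations. It is a strict equivalence by Lemma \ref{pointset}(c), because each stage is a deformation retract of the next. The retract argument gives the remaining lifting axiom. It also shows that the cofibrations are the retracts of relative complexes of orbit cells.

Every object is fibrant, so the structure is right proper. By Lemma \ref{colimits}(b), $\map(-,\cK)$ takes cofibrations to Serre fibrations. A pushout along a cofibration is therefore a pushout in $\Gpd_\infty$, and Lemma \ref{tiny} gives left properness.
\end{proof}

We now apply the Bousfield--Friedlander theorem, in the form \cite[Theorem 9.3]{Bou}. Let $Q$ be an endofunctor of a proper model category and $\eta:1\to Q$ a natural transformation. Call $f$ a $Q$-equivalence if $Qf$ is a weak equivalence. Assume:
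\begin{enumerate}
\item[(A1)] $Q$ preserves weak equivalences;
\item[(A2)] $\eta_{QX}$ and $Q\eta_X$ are weak equivalences for all $X$;
\item[(A3)] if $X\to Y$ is a fibration of fibrant objects with $\eta_X$ and $\eta_Y$ weak equivalences, then the base change along it of a $Q$-equivalence is a $Q$-equivalence.
\end{enumerate}
Then the cofibrations and the $Q$-equivalences define a proper model structure. Its fibrations are the old fibrations whose $\eta$-naturality square is homotopy cartesian.

\begin{theorem}\label{model}
The cofibrations and the weak equivalences define a proper topological model structure on $\Gpd$, whose fibrant objects are the local groupoids. It is cartesian if $\F$ is closed under finite products.
\end{theorem}

\begin{proof}
Take $Q=\fib$ in the strict model structure. By Proposition \ref{orbitmaps} the $Q$-equivalences are our weak equivalences, and $\eta_\cG$ is a strict equivalence if and only if $\cG$ is local. A strict equivalence $f$ induces a levelwise weak equivalence on the nerve of $f^G$, by \eqref{nerve}. This gives (A1). Axiom (A2) holds because $\fib\cG$ is local and $\eta_\cG$ is a weak equivalence, by (F2).

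For (A3), let $\cG\to\cH$ be a strict fibration of local groupoids and let $\cK\to\cH$ be a weak equivalence. The square of nerves obtained by applying $(-)^G$ to $\cG\times_\cH\cK$ is a homotopy pullback in each degree. The nerves of $\cG^G$ and $\cH^G$ are homotopically constant. Since colimits in $\Spc$ are universal,
\[
\|(\cG\times_\cH\cK)^G\|\simeq\|\cG^G\|\times_{\|\cH^G\|}\|\cK^G\|\simeq\|\cG^G\|.
\]
This gives the proper model structure and identifies its fibrant objects.

The pushout product of $S^{m-1}\to D^m$ with the boundary inclusion of an orbit cell is again such an inclusion. If $\F$ is closed under finite products, the same is true for two orbit cells, since $\gauge(P)\times\gauge(P')=\gauge(P\times P')$, and the terminal groupoid is cofibrant. Let $i:A\to B$ be one of these boundary inclusions and let $j$ be a trivial cofibration. Then $A\times j$ and $B\times j$ are cofibrations. They are weak equivalences because $\|(-)^G\|$ preserves finite products up to equivalence. By two out of three, the pushout product of $i$ and $j$ is a weak equivalence. The pushout product axiom follows, since the maps $i$ generate the cofibrations.
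\end{proof}

\begin{remark}
We do not claim that the factorizations are functorial. If $\F$ is essentially small, the same proofs apply with the class of orbit groupoids replaced by any set of them containing the $\cB G\times\Delta^n_\gpd$ and the $\cU G$. Lemma \ref{solution} is then unnecessary. The result is a model structure with the same weak equivalences and with a set of generating cofibrations.
\end{remark}

\subsection{The main theorems}

\begin{lemma}\label{small}
The presheaf $\Phi\Y$ is small in each of the following situations: $\F$ is essentially small; we are in case \casetwo; or we are in case \caseone, $\F$ is admissible and $\Y=\M_\cG$.
\end{lemma}

\begin{proof}
The values of $\Phi\Y$ are small spaces, which settles the first situation. In case \casetwo, $\Phi\Y(G)$ is empty unless $G$ injects into the automorphism group of a point of $\Y$. So $\Phi\Y$ is supported on the groups of cardinality at most some $\kappa$. These form an essentially small sieve in $\Orb$, and $\Phi\Y$ is left Kan extended from it. In the third situation, the factorization in Proposition \ref{strict} gives a weak equivalence $\cH\to\cG$ with $\cH$ cellular. The presheaf $\Phi\cH$ is small by Proposition \ref{adjoint}.
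\end{proof}

\begin{proposition}\label{locgpd}
Suppose that we are in case \casetwo, or that $\F$ is admissible. Then $\Phi$ exhibits $\PSh(\Orb)$ as the localization of $\Gpd$ at the weak equivalences.
\end{proposition}

\begin{proof}
The projections $\Delta^n\times\cG\to\cG$ are weak equivalences, so we may localize $\Gpd_\infty$ instead. We know that $\Phi\Psi\simeq1$. The equivalence $\Phi\cG\simeq R\fib\cG$ is adjoint to a natural map $\Psi\Phi\cG\to\fib\cG$, which is a weak equivalence by Proposition \ref{adjoint}(b). Together with $\eta$, this joins $\Psi\Phi$ to the identity by natural weak equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\F$ is admissible, Theorem \ref{model} and Proposition \ref{locgpd} give everything except the Quillen equivalence.

Let $\F$ be essentially small. Give $\Orb$-spaces the projective model structure, whose cofibrant objects present $\PSh(\Orb)$. The functor $R$ preserves fibrations and trivial fibrations, because $\cU G$ is an orbit groupoid. It reflects weak equivalences between fibrant objects, because there it agrees with $\Phi$. Its left adjoint $L$ is continuous, preserves disjoint unions and double mapping cylinders, and sends representables to the $\cU G$. So $L$ represents $\Psi$ on cofibrant objects, and the derived unit $X\to R\fib LX$ is the equivalence of Proposition \ref{adjoint}(b). Hence $L\dashv R$ is a Quillen equivalence \cite[Corollary 1.3.16]{Hov}.

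Conversely, suppose that some model structure has the retracts of cellular groupoids as cofibrant objects. Given a topological group $K$, choose a trivial fibration $\cH'\to\cB K$ with $\cH'$ a retract of a cellular groupoid $\cH$. For $G\in\F$ the groupoid $\cB G$ is cofibrant. So every functor $\cB G\to\cB K$ lifts to $\cH'$, and hence through the composite $\cH\to\cH'\to\cB K$. Each object $x$ of $\cH$ lies in an open cell, so $\aut(x)\in\F$. The homomorphisms $\aut(x)\to K$ show that $\F$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (a) is Proposition \ref{adjoint}. If $\Phi\Y$ is small, the same proposition gives a counit $\M_{\Psi\Phi\Y}\to\Y$ which $\Phi$ inverts. Its source has cellular type, and every morphism in $\Stk_\infty$ is represented by a map of stacks. This proves (b). For (c), the functor $\Phi:\C_\infty\to\PSh(\Orb)$ has a fully faithful left adjoint, so it is the localization at the maps it inverts. The $\infty$-category $\C_\infty$ is itself a localization of $\C$ at a class of weak equivalences.
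\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a) and (b)]
(a) Both sides take colimits in $\cH$ to limits, by Theorem \ref{glue}. If $\cG$ is local, they agree on orbit groupoids by Proposition \ref{orbitmaps}, and hence on cellular groupoids by Lemma \ref{colimits}(b). Conversely, if they agree on orbit groupoids then $\cG$ is local, because $\M_{\cB\aut(o)}\to\M_\cO$ is an equivalence.

(b) One direction is Theorem \ref{T2}(a). For the other, choose a weak equivalence $\epsilon:\X'\to\X$ with $\X'$ cellular. Applying \eqref{oka} with $\Y=\X'$ gives $s:\X\to\X'$ with $\Phi s\simeq(\Phi\epsilon)^{-1}$. Applying it with $\Y=\X$ gives $\epsilon s\simeq1$. Theorem \ref{T2}(a) gives $s\epsilon\simeq1$.
\end{proof}

\subsection{Applications to Lie groupoids}

Having cellular type is a local property, in the following sense. The proof is an adaptation of Segal's argument for spaces \cite{Seg}.

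\begin{proposition}\label{cover}
Let $\{U_i\}$ be an open cover of the space of isomorphism classes of $\cG$, with a locally finite partition of unity $\{\lambda_i\}$ such that $\operatorname{supp}\lambda_i\subset U_i$. For a nonempty finite set $\sigma$ of indices, let $\cG_\sigma$ be the restriction of $\cG$ to $\bigcap_{i\in\sigma}U_i$. If every $\M_{\cG_\sigma}$ has cellular type, then so does $\M_\cG$.
\end{proposition}

\begin{proof}
Build a groupoid $\cK$ by attaching the cells $\Delta^\sigma\times\cG_\sigma$ along their faces, in order of dimension. By Lemma \ref{colimits}(b), Theorem \ref{glue} and Proposition \ref{adjoint}(c), the stack $\M_\cK$ has cellular type.

The projection $\cK\to\cG$ has the section $x\mapsto(\lambda(x),x)$. The formula $((1-u)t+u\lambda(x),x)$ defines a homotopy from the identity of $\cK$ to the other composite. Both formulas define functors, because $\lambda$ is constant on isomorphism classes. They are continuous: each point has a neighborhood on which only finitely many $\lambda_i$ are nonzero and which is contained in the corresponding $U_i$, so on each cell the formulas locally factor through a single cell of $\cK$. Thus $\cK\to\cG$ is a homotopy equivalence.
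\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(c)]
As usual, manifolds are Hausdorff and second countable. The orbit space of a proper Lie groupoid $\cG$ is then paracompact and Hausdorff. By the linearization theorem (\cite{CS}; see also \cite[\S2.1]{CCL}), it has an open cover over whose members $\cG$ is Morita equivalent to the action groupoid of a representation of a compact Lie group. Each $\cG_\sigma$ is therefore Morita equivalent to $G\ltimes V$, with $G$ a compact Lie group and $V$ a smooth $G$-manifold. Such a manifold has a $G$-CW structure \cite{Ill}. This builds $G\ltimes V$ from cells $D^n\times(G\ltimes G/H)$ along faithful attaching maps. Here $G\ltimes G/H$ is the gauge groupoid of the $H$-bundle $G\to G/H$, and $H$ is an isotropy group of $\cG$. So $G\ltimes V$ is cellular, and Proposition \ref{cover} applies.
\end{proof}

\begin{example}
Properness cannot be dropped. Let $\F$ be the class of trivial groups, and let $\cG=\mathbb Z\ltimes S^1$ be the groupoid of an irrational rotation. Then $\|\cG\|$ is homotopy equivalent to the torus $T^2$. Every map $\M_\cG\to T^2$ is constant, because the orbits are dense. So \eqref{oka} is not an equivalence for $\X=\M_\cG$ and $\Y=T^2$.
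\end{example}

\subsection{Universal groupoids are not the fibrant objects}

Recall that $\cG$ is universal if every principal $\cG$-bundle over a paracompact base has a bundle map to $\cG_1\to\cG_0$, unique up to homotopy. The groupoid $\pair[0,1]$ is universal, since such bundle maps amount to maps from the base to $[0,1]$. Taking the base to be a point shows that two isomorphic objects of a universal groupoid are joined by a path of objects isomorphic to them.

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that such a model structure exists. Choose a trivial cofibration $i:\Delta^1_\gpd\to\cH$ with $\cH$ fibrant. The inclusion $\Delta^1_\gpd\to\pair[0,1]$ extends over $\cH$, so $i(0)\ne i(1)$. These two objects are joined by a path of isomorphic objects. Since points are closed, the path passes through an object $b\notin\{i(0),i(1)\}$.

Pick $G\in\F$. For each rational $q\in[0,1]$, glue a copy of $\cH$ to $[0,1]\times\cB G$ along the constant functor from $\Delta^1_\gpd$ to the object $q$. The resulting groupoid $\cK$ is cofibrant. The functor $\cG\mapsto\cG_0$ has the right adjoint $\pair$, so $\cK_0$ is obtained from $[0,1]$ by gluing a copy of $\cH_0/\{i(0),i(1)\}$ at each rational point. In particular there are objects $b_q\ne q$ with $b_q\cong q$. There is also a functor $\cK\to[0,1]$ collapsing each copy of $\cH$. It shows that an irrational $t\in[0,1]$ is isomorphic to no other object of $\cK$.

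Write $\cK$ as a retract of a cellular groupoid $\cL$, with functors $\iota:\cK\to\cL$ and $r:\cL\to\cK$. By compactness, the first stage of $\cL$ that contains the path $\iota([0,1])$ is a successor stage. So some open interval $J\subset[0,1]$ is mapped into a single open cell $\operatorname{int}(D^n)\times\cO$. Write $\iota(t)=(v(t),o(t))$ for $t\in J$, and pick a rational $q\in J$. Since $b_q\cong q$, we have $\iota(b_q)=(v(q),o')$ for some $o'\in\cO_0$.

Consider the path $\gamma(t)=r(v(t),o')$ in $\cK_0$, defined for $t\in J$. Since $\cO$ is transitive, $\gamma(t)\cong r\iota(t)=t$. Thus $\gamma(t)=t$ for irrational $t$. The set on which two maps into a weak Hausdorff space agree is closed, so $\gamma(q)=q$. But $\gamma(q)=r\iota(b_q)=b_q$, a contradiction.
\end{proof}

\appendix
\section{Some point-set topology}

A full subgroupoid is \emph{saturated} if it contains every object isomorphic to one of its objects. For example, $S^{n-1}\times\cC$ is closed and saturated in $D^n\times\cC$. The following facts are essentially in \cite[\S\S2.2, 2.5, A.4]{GH}. We include a proof to show that no paracompactness is needed.

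\begin{lemma}\label{pointset}
\begin{enumerate}
\item[(a)] If $\cA\subset\cH$ is closed and saturated, then its pushout $\cK$ along any functor $\cA\to\cG$ is computed separately on objects and arrows, and $\cG\subset\cK$ is closed and saturated.
\item[(b)] The colimit of a transfinite sequence of closed saturated inclusions is computed separately on objects and arrows, and each term is closed and saturated in it.
\item[(c)] If the length of that sequence is a limit ordinal, $K$ is compact Hausdorff and $\cO$ is transitive, then every functor from $K\times\cO$ to the colimit factors through a term.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two standard facts about our category of spaces: pushouts along closed inclusions, and transfinite composites of closed inclusions, are computed on underlying sets; and products of quotient maps are quotient maps.

(a) Put $\cK_n=\cG_n\sqcup_{\cA_n}\cH_n$ for $n=0,1$. As a groupoid of sets, $\cK$ is the disjoint union of $\cG$ and $\cH\setminus\cA$. Only the continuity of composition needs proof. The closed subspace $\cK_1\times_{\cK_0}\cK_1$ of $\cK_1\times\cK_1$ is a quotient of its preimage in $(\cG_1\sqcup\cH_1)^2$. By saturation, this preimage is the union of two closed sets. One is $\cH_1\times_{\cH_0}\cH_1$. The other consists of the pairs in $(\cG_1\sqcup\cA_1)^2$ whose images in $\cG$ are composable. Composition is continuous on each of them.

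(b) The square of the colimit of the arrow spaces is the colimit of their squares. Restricting to the closed subspace of composable pairs shows that composition is continuous.

(c) Pick $o\in\cO_0$. The compact image of $K\times\{o\}$ lies in some term \cite[Proposition 2.4.2]{Hov}. By saturation, so does the image of $K\times\cO$.
\end{proof}

\end{document}
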